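\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\def\cS{{\mathcal S}}
\def\cC{{\mathcal C}}
\def\cT{{\mathcal T}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\T{{\mathbb T}}
\def\e{\mathrm{e}}
\def\sfb{{\mathsf b}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Sharp fluctuation bounds for Internal Diffusion Limited Aggregation on groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\footnotetext{{\bf Keywords}: Internal DLA, random walks on groups, Green metric, entropy}
\footnotetext{{\bf AMS subject classification}: 60B15, 60K35, 82B24}

\begin{abstract}
Blach\`ere and Brofferio proved that the Internal DLA on a group of exponential growth is close to a ball for the hitting distance. At radius $n$, their inner error is $C_I\ln n$ with $C_I>3/K$, where $K$ is the largest length of a step, and their outer error is $C_O\sqrt n$ with $C_O>2$.
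We prove that the outer error has exact order $\sqrt n$ on every such group, and that the best universal constant is $\sqrt2$. On homogeneous trees we find its exact asymptotics.
We also give two-sided bounds for the time needed to fill a ball. They show that the inner error is $K^{-1}\ln n+O(1)$ on every non-amenable group.
The walks need not be symmetric, and the shape theorem extends to groups of intermediate growth.
\end{abstract}

\section{Introduction}

Let $S^1,S^2,\dots$ be independent copies of an irreducible Markov chain on an infinite set, all started at the same point. The Internal Diffusion Limited Aggregation (Internal DLA) is the sequence of sets given by $A(0)=\emptyset$ and
$$
A(j)=A(j-1)\cup\{S^j(\sigma^j)\},\qquad \sigma^j=\inf\{k\ge0:\ S^j(k)\notin A(j-1)\}.
$$
We say that the $j$th walk settles at $S^j(\sigma^j)$.

The model goes back to Diaconis and Fulton \cite{DF}. On $\Z^d$, Lawler, Bramson and Griffeath \cite{LBG} found its limiting shape, and the fluctuations are now known to be at most logarithmic \cite{AG,JLS}. Blach\`ere \cite{Bl} studied groups of polynomial growth.

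For groups of exponential growth, Blach\`ere and Brofferio \cite{BB} introduced the hitting distance $d(x,y)=-\ln F(x,y)$, where $F(x,y)$ is the probability that the walk started at $x$ visits $y$. Let $K$ be the largest $d$-length of a step, $B(n)$ the ball of radius $Kn$, and $V(n)$ its cardinality. For symmetric finitely supported walks they proved that almost surely, for large $n$,
\begin{equation}\label{BBthm}
B(n-C_I\ln n)\subset A(V(n))\subset B(n+C_O\sqrt n)\qquad (C_I>3/K,\ C_O>2).
\end{equation}
They obtained lower bounds for the errors only on homogeneous trees, and for the inner error only at infinitely many times. Huss \cite{Hu} extended the shape theorem to a class of non-amenable graphs. To our knowledge, \eqref{BBthm} has remained the best result for groups of exponential growth.

Write $\delta_I(n)$ and $\delta_O(n)$ for the true inner and outer errors. Our first result is that, on \emph{every} group of exponential growth, almost surely for large $n$,
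$$
c\sqrt n\le\delta_O(n)\le(\sqrt2+o(1))\sqrt n ,
$$
with $c>0$. On the homogeneous tree of degree $q$ we compute the limit of $\delta_O(n)/\sqrt n$ (Theorem \ref{tree}). This limit tends to $\sqrt2$ as $q\to\infty$, so $\sqrt2$ is the best universal constant.

Our second result concerns the number $\cT(t)$ of particles needed to fill the ball $D(t)$ of $d$-radius $t$. We prove that
$$
c\,\big(t\e^t+M(t)\big)\le\cT(t)\le C\,\big(t\e^t+M(t+1)\big),
$$
where $M(t)$ is the least mass at the origin whose potential dominates, on $D(t)$, the potential of $D(t)$. It follows that
$$
\delta_I(n)=K^{-1}\ln n+O(1)
$$
on \emph{every} non-amenable group. More generally, $\delta_I(n)\le(\beta K)^{-1}\ln n+O(1)$ whenever the entropy of $k$ steps grows at least like $k^\beta$. On every group we have $\delta_I(n)\le K^{-1}\ln n+O(1)$ along a subsequence. Measured from $\ln N$, the inner error of $A(N)$ has exact order $\ln\ln N$ on every group of exponential growth. Its coefficient is not universal: it equals $1$ for walks with positive asymptotic entropy, and $2$ on the lamplighter group $\Z_2\wr\Z$.

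None of these results requires symmetry. The bounds on $\cT(t)$ and the outer upper bound hold for all groups of superpolynomial growth, which gives a shape theorem on groups of intermediate growth.

One question is left open. For an arbitrary group of exponential growth we can only use $\beta=1/3$, so that for all large $n$ we only get $\delta_I(n)\le 3K^{-1}\ln n+O(1)$. It is a folklore conjecture that $\beta=1/2$ is always admissible for symmetric walks on such groups (see \cite{Go}). This would replace $3$ by $2$, and the lamplighter shows that $2$ would be optimal when the error is measured from $\ln N$. We do not know whether $\delta_I(n)\le K^{-1}\ln n+O(1)$ holds for all $n$ on every group.

The upper bounds refine known arguments. The inner one uses the coupling of \cite{LBG}, and the definition of $M(t)$ is modelled on the divisible sandpile \cite{LP}. The constant $\sqrt2$ can also be extracted from the recursion in \cite[\S3.2]{BB}, and the admissibility of $C_I>1/K$ on non-amenable groups is implicit in \cite[Remark 2.4]{BB}. Forcing particles along a path is the method of \cite[\S4.1]{BB} on trees. The main new ingredient is Proposition \ref{steep}, which provides exponentially many paths leaving any given hitting ball at linear speed. A qualitative precursor is the existence of non-constant positive harmonic functions on groups of exponential growth \cite{AK,Po}. Errors of the same orders are classical for digital search trees, which are the Internal DLA of the directed walk on a rooted tree \cite{AS,DFHN}.

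Section \ref{walks} contains the estimates on the hitting distance. Section \ref{shape} states the main theorem and proves the upper bounds for the errors. Section \ref{lower} proves the lower bounds and the corollaries. Section \ref{trees} deals with homogeneous trees.

\section{Random walks on groups with superpolynomial growth}\label{walks}

Let $\Gamma$ be a finitely generated group with identity $e$. Let $\mu$ be a probability measure whose support $\cS$ is finite and generates $\Gamma$ as a semigroup. Let $|x|$ be the least number of elements of $\cS$ with product $x$, and put $V_w(m)=\#\{x:|x|\le m\}$. The length $|\cdot|$ is comparable to the usual word length. We always assume that $\Gamma$ has \emph{superpolynomial growth}, that is, $V_w(m)/m^p\to\infty$ for every $p$. The letters $c,C$ denote positive constants depending only on $(\Gamma,\mu)$, which may change from line to line.

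The random walk $S(\cdot)$ has right increments of law $\mu$, and starts at $e$ unless stated otherwise. The reversed walk $\hat S(\cdot)$ has increments of law $\hat\mu(x)=\mu(x^{-1})$. For the lazy measure $\nu=(\delta_e+\mu)/2$ we use the standard estimates
\begin{equation}\label{heat}
\sup_x\nu^{*k}(x)\le
\begin{cases}
C_p\,k^{-p}&\text{for every }p,\\
C\exp(-ck^{1/3})&\text{if $\Gamma$ has exponential growth},\\
C\exp(-ck)&\text{if $\Gamma$ is non-amenable}.
\end{cases}
\end{equation}
The first two are due to Varopoulos for symmetric $\mu$ (see \cite[\S14]{Wo}). In general they follow from the isoperimetric inequality of \cite{CSC} and the heat kernel bound of \cite{MP} for lazy non-reversible chains. In the non-amenable case, Kesten's theorem \cite{Ke} applied to $\hat\nu*\nu$ shows that convolution by $\nu$ has norm less than $1$ on $\ell^2(\Gamma)$.

Let $G(x,y)$ be the Green function and $F(x,y)$ the hitting probability, and write $G(x)=G(e,x)$, $F(x)=F(e,x)$. Then $G=\frac12\sum_k\nu^{*k}$ is finite, $G(x,y)=G(e)F(x,y)$, and $F(x,y)=F(x^{-1}y)$. The reversed walk has Green function $\hat G(x,y)=G(y,x)$. Following \cite{BB}, put
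$$
d(x)=-\ln F(x),\qquad K=\max_{x\in\cS}d(x).
$$
The Markov property gives $d(xy)\le d(x)+d(y)$, hence $d(x)\le K|x|$. We set
$$
D(t)=\{x:d(x)\le t\},\quad v(t)=\#D(t),\quad B(n)=D(Kn),\quad V(n)=v(Kn),
$$
and
$$
\Phi(m)=\sup_{\#X\le m}\ \sum_{x\in X}F(x).
$$
Parts (a) and (b) of the next lemma are essentially in \cite{BB,BHM}.

\begin{lem}\label{vol}
(a) We have $\Phi(m)\le m^{o(1)}$ and $v(t)\le\e^{t+o(t)}$. If $\Gamma$ has exponential growth, then $\Phi(m)\le C(\ln m)^3$ and $v(t)\le Ct^3\e^t$ for $m,t\ge2$.

(b) For $t\ge K$, the shell $\Sigma(t)=D(t)\setminus D(t-K)$ satisfies $\sum_{x\in\Sigma(t)}F(x)\ge1$ and $\#\Sigma(t)\ge\e^{t-K}$.

(c) If $\Gamma$ is non-amenable, then $v(t)\le C\e^t$.
\end{lem}

\begin{proof}
(a) For every $k_0$ we have $\Phi(m)\le k_0+m\sum_{k\ge k_0}\sup_x\nu^{*k}(x)$. Use \eqref{heat} with $k_0=\lceil m^\eps\rceil$, or with $k_0=\lceil C(\ln m)^3\rceil$. Every finite $X\subset D(t)$ satisfies $\#X\le\e^t\Phi(\#X)$, which gives the bounds on $v(t)$.

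(b) The walk leaves the finite set $D(t-K)$ at a point of $\Sigma(t)$, and $F<\e^{K-t}$ on $\Sigma(t)$.

(c) Here $G$ is a bounded operator on $\ell^2(\Gamma)$. For $y\in D(t)$, let $h(y)$ be the probability that the walk started at $y$ avoids $D(t)$ at all positive times. Decomposing at the last visit to $D(t)$, we get $\sum_{y\in D(t)}G(x,y)h(y)=1$ for all $x\in D(t)$. The choice $x=e$ gives $\sum h\le\e^t$. Summing over $x\in D(t)$ and using $h^2\le h$ gives $v(t)\le\|G\|\,v(t)^{1/2}\e^{t/2}$.
\end{proof}

\begin{lem}\label{killed}
If $z\in D(t)$, the walk visits $z$ before leaving $D(t+1)$ with probability at least $F(z)/2$.
\end{lem}

\begin{proof}
Let $G_D$ be the Green function killed outside $D=D(t+1)$. Start the reversed walk at $z$ and decompose at its exit from $D$. Since $\hat G(y,e)=G(y)<G(e)\e^{-t-1}$ for $y\notin D$, we obtain
$$
G(z)\le G_D(e,z)+G(e)\e^{-t-1}\le G_D(e,z)+G(z)/\e .
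$$
The probability in question is $G_D(e,z)/G_D(z,z)\ge(1-1/\e)G(z)/G(e)$.
\end{proof}

The inner error is governed by the quantities
$$
U_t(z)=\sum_{y\in D(t)}F(y,z),\qquad M(t)=\max_{z\in D(t)}\frac{U_t(z)}{F(z)} .
$$
Since $D(t)$ is a superlevel set of $F$, we have, as in \cite[\S3.1]{BB},
\begin{equation}\label{rearr}
M(t)\le\e^t\,\Phi(v(t))=\e^t\sum_{y\in D(t)}F(y).
\end{equation}

Let $H(k)$ be the Shannon entropy of $\mu^{*k}$. For $0<\beta\le1$, consider the condition
\begin{equation}\tag{$H_\beta$}
H(k)\ge ck^\beta\quad\text{for all large }k.
\end{equation}
The measure $\nu^{*k}$ is a mixture of $\mu^{*0},\dots,\mu^{*k}$, and $H$ is non-decreasing. Hence $H(k)\ge-\ln\sup_x\nu^{*k}(x)-\ln(k+1)$. By \eqref{heat}, $(H_{1/3})$ holds on groups of exponential growth and $(H_1)$ holds on non-amenable groups. Condition $(H_1)$ is equivalent to the existence of a non-constant bounded harmonic function \cite{KV}, so it also holds on many amenable groups.

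\begin{pro}\label{entropy}
Under $(H_\beta)$, we have $M(t)\le Ct^{1/\beta}\e^t$ for $t\ge1$.
\end{pro}

\begin{proof}
It suffices to show that $U_t(z)\le Ct^{1/\beta}$ for $z\in D(t)$. Note that $U_t(z)$ is at most the expected time spent in $D(t)$ by the reversed walk started at $z$.

From a point $y\notin D(t+1)$, the reversed walk hits $e$ with probability $F(y)<\e^{-t-1}$. From a point of $D(t)$ it does so with probability at least $\e^{-t}$. Hence from $y$ it hits $D(t)$ with probability at most $1/\e$. If $\zeta$ denotes its exit time from $D(t+1)$, it follows that
$$
U_t(z)\le2\max_{x\in D(t+1)}\hat\E^x[\zeta].
$$

Suppose that $\hat\P^x[\zeta>m]\ge1/2$ for some $x\in D(t+1)$, and put $X=x^{-1}D(t+1)$. Start $\hat S$ at $e$, let $\zeta_0=0$, and let $\zeta_{i+1}$ be the first time $k>\zeta_i$ at which $\hat S(\zeta_i)^{-1}\hat S(k)\notin X$. Then $J=\min\{i:\zeta_i>m\}$ satisfies $\P[J>i]\le2^{-i}$. So $J$ has mean at most $2$, and therefore entropy at most $2\ln2$. Moreover $\hat S(m)\in(X\cS^{-1})^{J-1}X$. As $\hat S(m)$ has entropy $H(m)$,
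$$
H(m)\le2\ln2+2\ln\big(v(t+1)\,\#\cS\big)\le Ct .
$$
By $(H_\beta)$ this is impossible for $m=\lceil C't^{1/\beta}\rceil$ with $C'$ large. For that $m$ we have $\hat\P^x[\zeta>m]<1/2$ for all $x\in D(t+1)$, and thus $\hat\E^x[\zeta]\le2m$.
\end{proof}

On an amenable group, $F$ may be almost constant on large sets. The next result shows that it nevertheless decays exponentially along many paths, at every prescribed level.

\begin{pro}\label{steep}
Assume that $\Gamma$ has exponential growth. There are $a,b,r_0>0$ with the following property. For every large $s$ and every integer $r\in[r_0,2\sqrt s]$, there exist $g\in\Gamma$ and $Z\subset D(s)$ such that
$$
|g|\le r,\qquad\#Z\ge\e^{bs},\qquad d(zg)\ge s+ar\quad\text{for all }z\in Z.
$$
\end{pro}

\begin{proof}
By submultiplicativity, $\omega=\lim m^{-1}\ln V_w(m)$ exists and $V_w(m)\ge\e^{\omega m}$. We have $\omega>0$ by assumption, and $\omega\le K$ because $V_w(m)\le v(Km)$. Put
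$$
b=\frac\omega{4K},\qquad a=\frac{b\,\omega}{32},\qquad r_0=\frac{K+1}a,\qquad m=\Big\lceil\frac{3s}\omega\Big\rceil .
$$

\emph{Step 1: steep segments slightly above level $s$.}
For large $s$ we have $V_w(m)\ge\e^{3s}\ge2v(2s)$. Hence at least $V_w(m)/2$ elements $w$ satisfy $|w|\le m$ and $d(w)>2s$. For each of them, fix a path $e=w_0,w_1,\dots,w_{|w|}=w$ with steps in $\cS$. Let $i_1$ be the first index with $d(w_{i_1})>(1+b)s$. Let $i_0$ be the least index such that $d(w_i)>s$ for all $i\in[i_0,i_1]$.

From $i_0$ to $i_1$, the function $d$ increases by at least $bs-K\ge bs/2$. Cut $[i_0,i_1]$ into at most $2m/r$ intervals of length at most $r$. On one of them, say $[i,i']$, the increase is at least $bsr/(4m)\ge2ar$. So $x=w_i$ and $g=w_i^{-1}w_{i'}$ satisfy
\begin{equation}\label{step1}
s<d(x)\le(1+b)s,\qquad|g|\le r,\qquad F(xg)\le\e^{-2ar}F(x).
\end{equation}
Since $i\ge d(x)/K>s/K$, we have $|x^{-1}w|\le m-s/K$. The number of distinct points $x$ obtained in this way is therefore at least
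$$
\frac{V_w(m)}{2V_w(\lfloor m-s/K\rfloor)}\ge\e^{\omega s/K-o(s)}=\e^{4bs-o(s)} .
$$
There are at most $V_w(r)=\e^{o(s)}$ possible values of $g$. We may thus fix one $g$ and a set $X$ of cardinality $\lceil\e^{3bs}\rceil$ such that \eqref{step1} holds for all $x\in X$.

\emph{Step 2: descent to level $s$.}
For $x\in X$ and $y\in D(s)$, let $Q(x,y)$ be the probability that the walk started at $x^{-1}$ enters $D(s)^{-1}$, and does so first at $y^{-1}$. If $Q(x,y)>0$, then $uy\notin D(s)$ for some $u\in\cS$, so that $y\in\Sigma(s)$. Recall that $F(x)=F(x^{-1},e)$ and $F(xg)=F(x^{-1},g)$. The strong Markov property gives
$$
F(x)=\sum_{y\in\Sigma(s)}Q(x,y)F(y),\qquad F(xg)\ge\sum_{y\in\Sigma(s)}Q(x,y)F(yg).
$$
Let $Z=\{y\in\Sigma(s):F(yg)\le2\e^{-2ar}F(y)\}$. By \eqref{step1}, the points $y\notin Z$ contribute at most $\frac12\e^{2ar}F(xg)\le\frac12F(x)$ to the first sum. Hence
$$
\e^{K-s}\sum_{y\in Z}Q(x,y)\ge\tfrac12F(x)\ge\tfrac12\e^{-(1+b)s}.
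$$
Now sum over $x\in X$. For each $y$ we have $\sum_{x\in X}Q(x,y)\le\sum_{x\in X}F(xy^{-1})\le\Phi(\#X)\le Cs^3$. It follows that $\#Z\ge c\,s^{-3}\e^{-bs}\#X\ge\e^{bs}$ for large $s$. Finally, every $z\in Z$ satisfies $d(zg)\ge s-K+2ar-\ln2\ge s+ar$.
\end{proof}

\section{Limiting shape and fluctuations of the Internal DLA}\label{shape}

Let $A(\cdot)$ be the Internal DLA driven by $\mu$ and started at $e$. Its inner radius, outer radius and filling times are
$$
r_I(N)=\min_{z\notin A(N)}d(z),\qquad r_O(N)=\max_{z\in A(N)}d(z),
$$
$$
\cT(t)=\min\{N:D(t)\subset A(N)\}.
$$

\begin{thm}\label{main}
Let $\Gamma$ be a finitely generated group of superpolynomial growth, and let $\mu$ have a finite support which generates $\Gamma$ as a semigroup. There are constants $c,C>0$ such that the following hold almost surely.
\begin{itemize}
\item[(i)] For all large integers $t$,
$$c\,\big(t\e^t+M(t)\big)\le\cT(t)\le C\,\big(t\e^t+M(t+1)\big).$$
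\item[(ii)] $\displaystyle\limsup_{N\to\infty}\frac{r_O(N)-\ln N}{\sqrt{\ln N}}\le\sqrt{2K}$.
\item[(iii)] If $\Gamma$ has exponential growth, then $\displaystyle\liminf_{N\to\infty}\frac{r_O(N)-\ln N}{\sqrt{\ln N}}\ge c$.
\end{itemize}
\end{thm}

\begin{cor}\label{radii}
Almost surely, $r_I(N)/\ln N\to1$ and $r_O(N)/\ln N\to1$. Moreover, for large $N$,
$$
r_I(N)\le\ln N-\ln\ln N+C,
$$
and under $(H_\beta)$,
$$
r_I(N)\ge\ln N-\beta^{-1}\ln\ln N-C .
$$
\end{cor}

The errors considered in \cite{BB} are
$$
\delta_I(n)=n-r_I(V(n))/K,\qquad\delta_O(n)=r_O(V(n))/K-n .
$$

\begin{cor}\label{errors}
Assume that $\Gamma$ has exponential growth. The following hold almost surely, for large $n$.
\begin{itemize}
\item[(a)] $c\sqrt n\le\delta_O(n)\le(\sqrt2+o(1))\sqrt n$.
\item[(b)] Under $(H_\beta)$, we have $\delta_I(n)\le(\beta K)^{-1}\ln n+C$.
\item[(c)] If $\Gamma$ is non-amenable, then $|\delta_I(n)-K^{-1}\ln n|\le C$.
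\item[(d)] Along a deterministic infinite sequence of $n$, we have $\delta_I(n)\le K^{-1}\ln n+C$.
\end{itemize}
\end{cor}

Since $(H_{1/3})$ holds on every group of exponential growth, (a) and (b) contain \eqref{BBthm}.

We use the following coupling from \cite{LBG}. Let $(W^y)_{y\in\Gamma}$ be independent walks with $W^y(0)=y$, independent of the walks that build the cluster. If the $j$th walk settles at $y$, replace its trajectory after time $\sigma^j$ by $W^y$. Distinct walks settle at distinct sites. By the strong Markov property, the modified walks, still denoted $S^j$, are again independent copies of $S$. They build the same cluster. The variable
$$
Y_t(z)=\#\{y\in D(t):W^y\text{ visits }z\}
$$
is a sum of independent indicators, with mean $U_t(z)$. For any sum $X$ of independent indicators we have the Chernoff bounds
\begin{equation}\label{chernoff}
\P[X\le\E X/2]\le\e^{-\E X/8},\qquad\P[X\ge u]\le2^{-u}\quad\text{if }u\ge6\,\E X .
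\end{equation}

\subsection{Upper bound for the inner error}

We prove the upper bound in (i). Let $N=\lceil48(t\e^t+M(t+1))\rceil$ and $z\in D(t)$. Let $X$ be the number of $j\le N$ such that $S^j$ visits $z$ before leaving $D(t+1)$. If $z\notin A(N)$, each of these walks settles at some $y\in D(t+1)$ before visiting $z$, and then $W^y$ visits $z$. Hence $X\le Y_{t+1}(z)$ on the event $\{z\notin A(N)\}$.

Put $u=NF(z)/4$, so that $u\ge12t$. Lemma \ref{killed} gives $\E X\ge2u$, while $\E Y_{t+1}(z)\le M(t+1)F(z)\le u/12$. By \eqref{chernoff},
$$
\P[z\notin A(N)]\le\P[X\le u]+\P[Y_{t+1}(z)\ge u]\le\e^{-u/4}+2^{-u}\le2\e^{-3t}.
$$
Thus $\P[\cT(t)>N]\le2v(t)\e^{-3t}$. This is summable by Lemma \ref{vol}, and the Borel--Cantelli lemma applies. \qed

\subsection{Upper bound for the outer error}

We prove (ii). Fix $\theta>\sqrt{2K}$. For an integer $t$, put $N=\lfloor\e^{t+1}\rfloor$, $\delta=\theta\sqrt t$ and $p=\lceil\delta/K\rceil$. The \emph{parent} of an occupied site $z\ne e$ is the site from which the walk that settled at $z$ made its last step. A parent is occupied before its child.

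Suppose that $r_O(N)>t+\delta$. Following parents, we find $z_0\in A(N)$ with $t+\delta<d(z_0)\le t+\delta+K$. Its successive ancestors $z_1,\dots,z_{p-1}$ satisfy $d(z_i)>t+\delta-Ki$. The sites $z_0,\dots,z_{p-1}$ are visited by $p$ distinct walks among the first $N$. A union bound over the sites and the walks gives
\begin{align*}
\P[r_O(N)>t+\delta]&\le v(t+\delta+K)\,(\#\cS)^p\,N^p\prod_{i=0}^{p-1}\e^{-t-\delta+Ki}\\
&\le v(t+\delta+K)\,(\e\,\#\cS)^p\,\e^{-\delta^2/(2K)} .
\end{align*}
The last expression is at most $\exp\big((1-\theta^2/(2K)+o(1))t\big)$, which is summable. The Borel--Cantelli lemma and the monotonicity of $r_O$ give (ii). \qed

\section{Lower bounds for the errors}\label{lower}

\subsection{Lower bound for the outer error}

We prove (iii). Let $a,b$ be as in Proposition \ref{steep}, and let $\lambda=\min_{x\in\cS}\mu(x)$. Fix $\eps\in(0,1]$ with $\eps^2\ln(1/\lambda)\le b/2$. For a large integer $t$, put
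$$
s=\lfloor t-4\ln t\rfloor,\qquad r=\lfloor\eps\sqrt t\rfloor,\qquad N_0=\lfloor\e^t/2\rfloor .
$$
By \eqref{rearr} and Lemma \ref{vol} we have $M(s+2)\le Ct^3\e^s$. So the upper bound in (i) shows that almost surely, for large $t$,
\begin{equation}\label{filled}
D(s+1)\subset A(N_0).
\end{equation}

Take $g$ and $Z$ from Proposition \ref{steep}, and write $g=u_1\cdots u_l$ with $u_i\in\cS$ and $l\le r$. Let $\cC_z$ be the path $z,zu_1,\dots,zg$. Each of these paths meets at most $(r+1)^2$ of them, itself included. Hence there is $Z'\subset Z$ with $\#Z'\ge\e^{bs}/(r+1)^2$ such that the paths $\cC_z$, $z\in Z'$, are disjoint.

Call a walk \emph{$z$-good} if it visits $z$ before leaving $D(s+1)$, and follows $\cC_z$ immediately after its first visit to $z$. By Lemma \ref{killed}, this has probability at least $\frac12\e^{-s}\lambda^r$. Since $zg\notin D(s+1)$, a $z$-good walk first leaves $D(s+1)$ at a point of $\cC_z$. Thus a walk is $z$-good for at most one $z\in Z'$.

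Let $\Pi$ be an independent Poisson variable with mean $\e^t/4$, and consider the walks with indices $N_0+1,\dots,N_0+\Pi$. The numbers of $z$-good walks among them, for $z\in Z'$, are independent Poisson variables with means at least $\lambda^r$. Each of them is at least $r$ with probability at least
$$
\e^{-1}\lambda^{r^2}/r!\ge\e^{-bt/2-o(t)} .
$$
Since $\#Z'\ge\e^{bt-o(t)}$, the probability that all of them are smaller than $r$ is at most $\exp(-\e^{bt/3})$. The probabilities $\P[\Pi>\e^t/2]$ are also summable. So almost surely, for large $t$, there is $z\in Z'$ with at least $r$ $z$-good walks whose indices lie in $(N_0,\e^t]$.

By \eqref{filled}, each of these walks settles on $\cC_z$, unless $\cC_z$ is already fully occupied. The path $\cC_z$ has at most $r$ sites other than $z$. Therefore $zg\in A(\lfloor\e^t\rfloor)$, and
$$
r_O(\lfloor\e^t\rfloor)\ge s+ar\ge t+\tfrac12a\eps\sqrt t .
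$$
The monotonicity of $r_O$ gives (iii). \qed

\subsection{Lower bound for the inner error}

We prove the lower bound in (i). There are two obstructions to filling $D(t)$: some site may not be visited at all, or some site may not be visited often enough.

\medskip
\emph{Unvisited sites.} Let $N=\lfloor t\e^{t-K}/8\rfloor$. Choose a maximal set $Z\subset\Sigma(t)$ such that $F(z,z')<t^{-3}$ for all distinct $z,z'\in Z$. By maximality and Lemma \ref{vol}, for large $t$,
$$
\#Z\ge\frac{\e^{t-K}}{2v(3\ln t)}\ge\e^{t/2}.
$$
Let $L$ be the number of points of $Z$ that none of $S^1,\dots,S^N$ ever visits. For $z\in Z$ we have $F(z)\le\e^{K-t}\le1/2$, so $(1-F(z))^N\ge\e^{-t/4}$. Hence $\E L\ge\e^{t/4}$.

One walk visits two given distinct points $z,z'\in Z$ with probability
$$
p\le F(z)F(z,z')+F(z')F(z',z)\le2\e^{K-t}t^{-3}.
$$
It avoids both with probability
$$
1-F(z)-F(z')+p\le(1-F(z))(1-F(z'))(1+4p).
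$$
Since $4Np\le t^{-2}$, we get $\mathrm{Var}\,L\le\E L+2t^{-2}(\E L)^2$. By Chebyshev's inequality,
$$
\P[\cT(t)\le N]\le\P[L=0]\le\e^{-t/4}+2t^{-2}.
$$
Thus almost surely $\cT(t)\ge t\e^{t-K}/8$ for all large integers $t$.

\medskip
\emph{Sites with too few visits.} It remains to consider the integers $t$ with $M(t)\ge t\e^t$. Let $z\in D(t)$ attain the maximum defining $M(t)$. Put $u=U_t(z)=M(t)F(z)\ge t$ and $N=\lfloor M(t)/12\rfloor$. Let $X$ be the number of $j\le N$ such that $S^j$ visits $z$, so that $\E X\le u/12$.

If $D(t)\subset A(N)$, the walks $W^y$, $y\in D(t)$, are the tails of distinct walks $S^j$ with $j\le N$. In that case $Y_t(z)\le X$. By \eqref{chernoff},
$$
\P[\cT(t)\le N]\le\P[Y_t(z)\le u/2]+\P[X\ge u/2]\le\e^{-t/8}+2^{-t/2}.
$$
Hence almost surely $\cT(t)\ge M(t)/12$ for all large such $t$. This completes the proof of Theorem \ref{main}. \qed

\medskip
The second obstruction can be the dominant one. Consider the lamplighter group $\Z_2\wr\Z$ with the switch--walk--switch measure. At each step the lamplighter randomizes the lamp at its position, moves by $\pm1$ with equal probabilities, and randomizes the lamp at its new position.

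\begin{pro}\label{lamp}
For this walk, $ct^2\e^t\le M(t)\le Ct^2\e^t$ for large $t$. Consequently, almost surely,
$$r_I(N)=\ln N-2\ln\ln N+O(1).$$
\end{pro}

\begin{proof}
Given the path of the lamplighter, the lamps in its range are independent and uniform. So $(H_{1/2})$ holds, and Proposition \ref{entropy} gives the upper bound.

Let $r=\lfloor t/(8K)\rfloor$. Let $P_j$ be the set of elements with position $j$ whose lit lamps all lie in $[-r,r]$. For $y\in\Gamma$ and $|j|\le r$, put $f_y(j)=\min_{x\in P_j}F(yx)$. The walk is symmetric, so $F$ is superharmonic. If $|j|<r$, one step from $P_j$ leads to $P_{j-1}$ or $P_{j+1}$ with equal probabilities. Hence $f_y$ is concave and positive on $[-r,r]$, and so
\begin{equation}\label{conc}
f_y(j)\ge f_y(0)/2\qquad\text{for }|j|\le r/2 .
\end{equation}

Let $\psi(y)=-\ln f_y(0)$. Then $\psi(e)\le4rK\le t/2$ and $\psi(y)\ge d(y)$. Also $\psi(uy)\le\psi(y)+K$ for $u\in\cS$. We can therefore choose $y$ with $t-1-K\le\psi(y)\le t-1$. Let $z\in yP_0$ satisfy $d(z)=\psi(y)$.

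By \eqref{conc}, $yP_j\subset D(t)$ for $|j|\le r/2$. The walk started at $z$ stays in the union of these sets for an expected time at least $r^2/4$. By symmetry, $U_t(z)\ge r^2/(4G(e))$. Since $F(z)\le\e^{K+1-t}$, we obtain $M(t)\ge ct^2\e^t$. The last assertion follows from Theorem \ref{main}(i), because $r_I(N)>t$ if and only if $\cT(t)\le N$.
\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{radii}]
The lower bound $\cT(t)\ge ct\e^t$ gives the upper bound on $r_I$. Under $(H_\beta)$, Proposition \ref{entropy} gives $\cT(t)\le Ct^{1/\beta}\e^t$, and hence the lower bound on $r_I$. In general, \eqref{rearr} and Lemma \ref{vol} give $\cT(t)\le\e^{t+o(t)}$, so that $r_I(N)/\ln N\to1$. Shells are non-empty, so $r_O(N)\ge r_I(N)-K$. Together with Theorem \ref{main}(ii), this gives $r_O(N)/\ln N\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{errors}]
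By Lemma \ref{vol},
$$K(n-1)\le\ln V(n)\le Kn+3\ln n+C,$$
and $\ln V(n)\le Kn+C$ in the non-amenable case. So (a) follows from Theorem \ref{main}, while (b) and (c) follow from Corollary \ref{radii}.

For (d), let $T_n=\sum_{y\in B(n)}F(y)$. Lemma \ref{vol}(b) gives $T_n\ge n$. Hence $T_n-T_{n-1}\ge T_n/(2n)$ for infinitely many $n$, since otherwise $T_n=O(\sqrt n)$. For such $n$,
$$
V(n)\ge\e^{K(n-1)}(T_n-T_{n-1})\ge\e^{K(n-1)}\,T_n/(2n).
$$
Let $t=\lfloor Kn-\ln n-C_0\rfloor$ with $C_0\ge1$. By \eqref{rearr},
$$
t\e^t+M(t+1)\le(K+\e)\,T_n\,\e^{Kn-C_0}/n .
$$
If $C_0$ is large enough, Theorem \ref{main}(i) gives $\cT(t)\le V(n)$ for all large such $n$.
\end{proof}

\section{The exact outer error on the homogeneous tree $\T_q$}\label{trees}

Consider the simple random walk on the tree $\T_q$ of degree $q\ge3$, the Cayley graph of the free product of $q$ copies of $\Z_2$. Here $F(x)=(q-1)^{-|x|}$ and $K=\ln(q-1)$, and $B(n)$ is the ball of radius $n$ for the graph distance.

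Fix a vertex and two of its neighbours. A \emph{bush} rooted at that vertex is a finite connected set $\sfb$ which contains it and avoids the two neighbours. Let $\pi(\sfb)$ be the probability that the walk started at the root returns to it without leaving $\sfb$. Define $\rho(\sfb)>0$ and $\rho_m$ by
$$
2\cosh\rho(\sfb)=q\,(1-\pi(\sfb)),\qquad\rho_m=\min_{\#\sfb=m}\rho(\sfb).
$$
Since $0\le\pi(\sfb)\le\frac{q-2}{q(q-1)}$, we have $K\le\rho(\sfb)\le\rho_1<\ln q$. The sequence $(\rho_m)$ is non-increasing. Put
$$
\gamma_q=\inf_p\,\mathcal Q(p),\qquad\mathcal Q(p)=\sum_{k,l\ge1}p_kp_l\,\min(k,l)\,\rho_{\max(k,l)},
$$
where $p$ ranges over the finitely supported probability vectors on the positive integers. Then $\ln(q-1)\le\gamma_q<\ln q$.

\begin{thm}\label{tree}
For the simple random walk on $\T_q$, almost surely,
$$
\lim_{n\to\infty}\frac{\delta_O(n)}{\sqrt n}=\sqrt{\frac{2\ln(q-1)}{\gamma_q}} .
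$$
This limit tends to $\sqrt2$ as $q\to\infty$. In particular, the constant $\sqrt2$ in Corollary \ref{errors}(a) cannot be replaced by a smaller universal constant.
\end{thm}

For comparison, the lower bound of \cite[Proposition 4.1]{BB} is $\sqrt{\ln(q-1)/\ln q}$. The integers $k,l$ in $\mathcal Q$ are thicknesses of an arm of the cluster. A thick arm needs more particles, but later particles travel along it more easily. Since $\rho_2<\rho_1$, moving a little mass from $p_1=1$ to $p_2$ lowers $\mathcal Q$, so $\gamma_q<\rho_1$: bare paths are not optimal.

An \emph{arm} consists of a geodesic $z_0,\dots,z_r$ directed away from $e$, with $z_0\ne e$, and of bushes $\sfb_0,\dots,\sfb_{r-1}$, where $\sfb_i$ is rooted at $z_i$ and avoids $z_{i-1}$ and $z_{i+1}$. Here $z_{-1}$ is the neighbour of $z_0$ closer to $e$. Let $f_i$ be the probability that the walk started at $z_i$ reaches $z_{i+1}$ while staying, until then, in $\sfb_0\cup\dots\cup\sfb_i\cup\Lambda$. We take for $\Lambda$ either the empty set or the component of $e$ in $\T_q\setminus\{z_0\}$. Decomposing at the first step gives
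\begin{equation}\label{rec}
1/f_i=2\cosh\rho(\sfb_i)-f_{i-1},
\end{equation}
with $f_{-1}=0$ in the first case and $f_{-1}=1/(q-1)$ in the second. For $i\ge0$ we have $1/q\le f_i\le1/(q-1)$.

\begin{lem}\label{agmon}
In both cases, for $0\le j\le r$,
$$
\prod_{i<j}f_i\le2\exp\Big(-\sum_{i<j}\rho(\sfb_i)\Big),
$$
where the indices start at $0$. If the sequence $\rho(\sfb_i)$ changes value at most $k$ times, the reverse inequality holds with $2$ replaced by a constant $c(q,k)>0$.
\end{lem}

\begin{proof}
Put $u_i=\e^{-\rho(\sfb_i)}\in[1/q,1/(q-1)]$. By \eqref{rec}, $1/f_i=u_i+1/u_i-f_{i-1}$. Expanding, we find
$$
u_i^2\,(f_i^{-2}-1)-(1-f_{i-1}^2)=(1+u_i^2)(u_i-f_{i-1})^2\ge0 .
$$
Thus $f_i^2\le u_i^2(1-f_i^2)/(1-f_{i-1}^2)$. The product telescopes, which proves the first claim.

We also have $|f_i-u_i|=f_iu_i|f_{i-1}-u_i|\le\frac14|f_{i-1}-u_i|$. So $\sum|f_i-u_i|\le1$ on each interval where $u_i$ is constant. Hence $\sum_i|\ln f_i-\ln u_i|\le q(k+1)$.
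\end{proof}

Let $N=(q-1)^n$, and let $h_n$ be the largest value of $|z|$ for $z\in A(N)$. Since $\ln V(n)=Kn+O(1)$, by monotonicity Theorem \ref{tree} reduces to
\begin{equation}\label{height}
h_n=n+(1+o(1))\sqrt{2Kn/\gamma_q}\qquad\text{almost surely}.
\end{equation}

\subsection{Upper bound for the height}

Suppose that $h_n\ge n+r$. The cluster is connected, so it contains a geodesic $z_0,\dots,z_r$ with $|z_i|=n+i$. Let $\sfb_i$ be the component of $z_i$ in $A(N)\setminus\{z_{i-1},z_{i+1}\}$, and let $m_i=\#\sfb_i$. Let $\Lambda$ be the component of $e$ in $\T_q\setminus\{z_0\}$. Each of the $m_j$ walks that settled in $\sfb_j$ reached $z_j$ through $\Lambda\cup\sfb_0\cup\dots\cup\sfb_{j-1}$.

For a fixed arm, one walk does this with probability $N^{-1}\prod_{i<j}f_i$. There are at most $\prod_jN^{m_j}/m_j!$ ways to choose disjoint sets of $m_0,\dots,m_{r-1}$ walks. By Lemma \ref{agmon}, a fixed arm therefore occurs with probability at most
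$$
\Big(\prod_{j<r}\frac{2^{m_j}}{m_j!}\Big)\exp\Big(-\sum_{i<j}\rho_{m_i}m_j\Big).
$$
Applying the definition of $\gamma_q$ to the empirical distribution of $m_0,\dots,m_{r-1}$, we get
$$
\sum_{i<j}\rho_{m_i}m_j\ge\frac12\sum_{i\ne j}\min(m_i,m_j)\,\rho_{\max(m_i,m_j)}\ge\frac{\gamma_qr^2}2-\frac{\rho_1}2\sum_jm_j .
$$
There are at most $q^{2m}$ bushes of size $m$ at a given root, as one sees by exploring them depth first. There are $q(q-1)^{n+r-1}$ choices for the geodesic. Hence
\begin{align*}
\P[h_n\ge n+r]&\le q(q-1)^{n+r-1}\,\e^{-\gamma_qr^2/2}\Big(\sum_{m\ge1}\frac{(2q^2\e^{\rho_1/2})^m}{m!}\Big)^r\\
&\le\exp\big(Kn+Cr-\gamma_qr^2/2\big).
\end{align*}
For $r=\lceil\sqrt{2Kn/\gamma_q}+C'\rceil$ with $C'$ large, this is summable in $n$. The upper bound in \eqref{height} follows.

\subsection{Lower bound for the height}

Fix $\gamma>\gamma_q$ and a finitely supported $p$ with $\mathcal Q(p)<\gamma$. In this subsection constants may depend on $p$ and $\gamma$. Let $r=\lfloor\sqrt{2Kn/\gamma}\rfloor$. Choose $m_0\ge\dots\ge m_{r-1}$ in the support of $p$, with empirical distribution tending to $p$ as $n\to\infty$. Then there is $\eps>0$ such that, for large $n$,
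\begin{equation}\label{cost}
\sum_{i<j}\rho_{m_i}m_j=\big(\mathcal Q(p)/2+o(1)\big)r^2\le(1-2\eps)Kn .
\end{equation}
Put $n'=\lfloor n-3K^{-1}\ln n\rfloor$. By Corollary \ref{radii} with $\beta=1$, almost surely $B(n')\subset A(\lfloor N/2\rfloor)$ for large $n$.

For each $z_0$ with $|z_0|=n'+1$, fix an arm starting at $z_0$ with $\#\sfb_i=m_i$ and $\rho(\sfb_i)=\rho_{m_i}$. Let $R=\sum_im_i=O(r)$. List the sites of its bushes as $y_1,\dots,y_R$, one bush after the other, and within each bush by increasing distance from the root.

Suppose that $y_k\in\sfb_j$. A walk has \emph{type $(z_0,k)$} if it first leaves $B(n')$ at $z_0$, then reaches $z_j$ through $\sfb_0\cup\dots\cup\sfb_{j-1}$, and then follows the geodesic to $y_k$. By Lemma \ref{agmon} with $\Lambda=\emptyset$, this has probability at least
$$
c\,(q-1)^{-n'}\exp\Big(-\sum_{i<j}\rho_{m_i}\Big).
$$
For fixed $k$, these events are disjoint as $z_0$ varies.

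After time $\lfloor N/2\rfloor$, consider $R$ consecutive batches of walks whose sizes are independent Poisson variables with mean $N/(4R)$. Except with summable probability, all the batches end by time $N$. Let $X(z_0,k)$ be the number of walks of type $(z_0,k)$ in the $k$th batch. These are independent Poisson variables. Since $N(q-1)^{-n'}\ge n^3$, the mean of $X(z_0,k)$ is at least $\exp(-\sum_{i<j}\rho_{m_i})$ for large $n$. By \eqref{cost},
$$
\P[X(z_0,k)\ge1\text{ for all }k\le R]\ge2^{-R}\exp\Big(-\sum_{i<j}\rho_{m_i}m_j\Big)\ge\e^{-(1-\eps)Kn}.
$$
There are $\e^{Kn-O(\ln n)}$ choices of $z_0$. So almost surely, for large $n$, this event occurs for some $z_0$.

A walk of type $(z_0,k)$ reaches $y_k$ through $B(n')\cup\{y_1,\dots,y_{k-1}\}$. By induction on $k$, the sites $y_1,\dots,y_k$ are occupied at the end of the $k$th batch. In particular $z_{r-1}\in A(N)$, and $h_n\ge n'+r$. Letting $\gamma$ decrease to $\gamma_q$ proves \eqref{height}, and with it Theorem \ref{tree}. \qed

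\end{document}
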